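\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}

\def\lra{\longrightarrow}
\def\lr#1{\langle{#1}\rangle}
\def\ov#1{\overline{#1}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\bH{\mathbb H}
\def\bP{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\V{\mathcal V}
\def\M{\mathfrak M}
\def\fj{\mathfrak j}
\def\fI{\mathfrak i}
\def\GW{\textnormal{GW}}
\def\NE{\ov{\textnormal{NE}}}
\def\SL{\textnormal{SL}}
\def\tr{\textnormal{tr}\,}

\begin{document}

\title{Gromov-Witten Invariants vs.\\ Mori's Cone Theorem}
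\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that Mori's cone theorem fails for the curve classes that persist under
all deformations of a symplectic manifold.
In every real dimension $2n\ge8$, we construct a simply connected compact symplectic
manifold whose cone of Gromov-Witten classes has uncountably many $K$-negative
extremal rays.
We also obtain aspherical manifolds with this property.
For every tame almost complex structure, the latter contain $K$-negative curves,
but no rational curves.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Mori's cone theorem~\cite{Mo} is the starting point of the birational classification of
projective manifolds.
It states that the part of the cone of curves on which the canonical class~$K$ is negative
is governed by countably many extremal rays, each spanned by a rational curve of
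bounded anticanonical degree.
In particular, a single $K$-negative curve of any genus forces the existence of
a rational curve.
The statement makes sense for pseudoholomorphic curves in a symplectic manifold,
but the bend-and-break argument behind it passes through positive characteristic and
is not available in that setting.

The problem of carrying this part of Mori's theory over to symplectic topology goes
back to Ruan~\cite{Ru}.
He introduced symplectic versions of the cone of curves and of its extremal rays and
showed that the $K$-negative extremal rays of projective threefolds are detected by
Gromov-Witten invariants.
Results of this kind for fourfolds appear in~\cite{Ti};
the resulting program of symplectic birational geometry is surveyed in~\cite{LR}.
In real dimension four, Zhang~\cite{Zh1} used Seiberg-Witten theory to prove
the cone theorem for every tamed almost complex structure.
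The expectation that the theorem is not confined to dimension four is
expressed in~\cite{Zh2}.

{\it Remark:} In higher dimensions, one cannot hope for the cone theorem to hold for
{\it all} tame almost complex structures.
Let $(\Si,\si)$ be a compact symplectic surface of genus $g\ge2$.
The diagonal in $(\Si^3,3\si\oplus(-\si)\oplus(-\si))$ is a symplectic surface
of canonical degree $2-2g$.
It is holomorphic for some compatible almost complex structure, while $\pi_2(\Si^3)=0$.
However, this curve says nothing about the symplectic manifold, which also carries
a compatible complex structure with ample canonical class.
The substantive question, as in~\cite{Ru}, concerns the curves that cannot be removed
by a change of the almost complex structure.

In this paper, we answer this question in the negative in every real dimension $2n\ge8$;
see Theorem~\ref{main_thm} and Corollaries~\ref{cone_crl} and~\ref{bb_crl}.
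The $K$-negative extremal rays of the cone spanned by the classes with nonzero
GW-invariants need not be countable in number and need not contain any curve classes,
even if the manifold is simply connected.
A $K$-negative class with a nonzero GW-invariant does not force the existence of
a holomorphic sphere, and the degree of the curves in an extremal ray is not bounded
in terms of the dimension.
The question remains open in real dimension six, where our construction produces
only rays with $K=0$.

The closest earlier work is that of Wu~\cite{Wu}.
It shows that certain flat torus bundles over a Shimura curve are aspherical symplectic
manifolds with $c_1\cdot[\om]^{n-1}>0$ for $n\ge5$, answering a question of~\cite{BDPP}.
The positivity comes from flat plane bundles that attain equality in
Milnor's inequality~\cite{Mi}.
Our aspherical manifolds are torus bundles of the same kind, with the same kind
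of symplectic form and almost complex structure, and their first Chern class is
computed as in~\cite{Wu}.
GW-invariants and cones of curves are not considered in~\cite{Wu}.
The monodromy we use is different.
Quaternion algebras over~$\Q$ provide an even number of such plane bundles
(see also~\cite{Au}), while we need an arbitrary number $m\ge2$ of them, as well as
a group generated by elements of finite order.
The use of such groups to pass from hyperbolic geometry to simply connected symplectic
manifolds is familiar from~\cite{FP}.

The main observation of this paper is that equality in Milnor's inequality makes
the Cauchy-Riemann operator of the flat bundle an isomorphism on {\it every}
finite unbranched cover of the base.
Each cocycle of the monodromy then determines a foliation by holomorphic curves,
along with a closed semi-positive two-form that vanishes precisely along the leaves.
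This form confines the relevant stable maps to the compact leaves, which are regular
and can be counted.
We obtain nonzero GW-invariants for a dense subset of a vector space of cocycles.
The extremal rays arise as their limits and correspond to the foliations
without compact leaves.

We fix the notation for the various cones in Subsection~\ref{cones_subs},
state Theorem~\ref{main_thm} in Subsection~\ref{mainthm_subs}, and
compare it with Mori's theorem in Subsection~\ref{crl_subs}.
The proof occupies Section~\ref{pf_sec}.
The monodromy and the manifolds are constructed in Subsections~\ref{mon_subs}
and~\ref{mfld_subs}, and the foliations in Subsection~\ref{fol_subs}.
Subsection~\ref{face_subs} describes the faces of the cone of curves cut out
by the semi-positive forms.
The GW-invariants are computed in Subsection~\ref{count_subs},
where the proof is then completed.

\section{Overview}
\label{overview_sec}

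\subsection{Cones of Curves}
\label{cones_subs}

Let $(X,\om)$ be a compact connected symplectic manifold of real dimension~$2n$
and $K=-c_1(TX)$.
If $J$ is an $\om$-tame almost complex structure, a {\tt $J$-curve} is the image of
a non-constant $J$-holomorphic map from a compact connected Riemann surface.
We write
$$\NE(X,J)\subset H_2(X;\R)$$
for the closure of the convex cone spanned by the classes of the $J$-curves.
A ray $R$ in a convex cone~$N$ is {\tt extremal} if $B,B'\in N$ and $B+B'\in R$ imply that
$B,B'\in R$.
It is {\tt $K$-negative} if $K$ is negative on $R-0$.

For $g\ge0$ and $\be\in H_2(X;\Z)$, let $\ov\M_g(X,\be;J)$ be the space of
stable $J$-holomorphic maps in the class~$\be$ from connected nodal curves of arithmetic
genus~$g$ without marked points.
Its virtual class, constructed in~\cite{FO} and~\cite{LT}, has real dimension
\begin{equation}\label{dim_e}
2\big(\lr{c_1(TX),\be}-(n-3)(g-1)\big).
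\end{equation}
If this number is zero, we denote the degree of the virtual class by $\GW_g^{\be}\in\Q$.
We use only the following standard properties of GW-invariants.
They do not depend on~$J$, are unchanged by deformations of~$\om$, and vanish if
the moduli space is empty.
If the moduli space consists of isolated regular embeddings of smooth curves,
$\GW_g^{\be}$ is their number, counted with the signs determined by
the linearized operators.

We call $\be\in H_2(X;\Z)-0$ a {\tt GW-class} if some GW-invariant of class~$\be$,
of any genus and with any insertions, is nonzero.
Let $\NE_{\GW}(X,\om)$ be the closed convex cone spanned by the GW-classes.
By the properties just listed,
\begin{equation}\label{sandwich_e}
\NE_{\GW}(X,\om)\subset\NE(X,J)
\end{equation}
for every tame~$J$.
There are other natural candidates for a symplectic cone of curves.
One can take the intersection of the cones $\NE(X,J)$ over all~$J$,
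or the closed cone spanned by the classes that are represented by stable maps for all
(equivalently, generic)~$J$; one can also allow $\om$ to deform.
All of these lie between the two sides of~\eqref{sandwich_e} if $J$ is $\om$-compatible.
Our result applies to every such cone.

\subsection{Main Theorem}
\label{mainthm_subs}

The rays below lie in the smaller cone of~\eqref{sandwich_e} and are extremal in
the larger one.

\begin{thm}
\label{main_thm}
For every $n\ge4$, there exist a compact connected symplectic manifold $(X,\om)$ of real
dimension~$2n$, an $\om$-compatible almost complex structure~$J$, and uncountably many
$K$-negative extremal rays of $\NE(X,J)$ that are contained in $\NE_{\GW}(X,\om)$.
Furthermore, either of the following can be arranged:
\begin{enumerate}[label=(\alph*)]
\item\label{sc_it} $X$ is simply connected;
\item\label{asph_it} for any given $g\ge2$, $X$ is aspherical, $c_1(TX)$ is divisible by
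$(n-3)(g-1)$, and one of these rays is spanned by a class $\be\in H_2(X;\Z)$ with
$$\GW_g^{\be}\neq0 \qquad\hbox{and}\qquad \lr{c_1(TX),\be}=(n-3)(g-1).$$
\end{enumerate}
\end{thm}

The manifolds in~\ref{asph_it} are bundles of $(2n-2)$-tori over a surface of genus~$g$.
The manifold in~\ref{sc_it} is obtained from the one with $g=2$ by dividing by~$\Z_3$ and
blowing up the resulting isolated singular points.

\subsection{Comparison with Mori's Theorem}
\label{crl_subs}

If $(X,J)$ is projective and $N=\NE(X,J)$, Mori's theorem~\cite{Mo} provides
countably many rays~$R_i$ such that
\begin{equation}\label{mori_e}
N=\big\{B\in N\!:\lr{K,B}\ge0\big\}+\sum_i R_i.
\end{equation}
Moreover, each $R_i$ is spanned by a rational curve~$C_i$ with
\begin{equation}\label{length_e}
0<-K\cdot C_i\le n+1.
\end{equation}

\begin{crl}
\label{cone_crl}
Let $(X,\om,J)$ be as in Theorem~\ref{main_thm}.
No convex cone $N$ with
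$$\NE_{\GW}(X,\om)\subset N\subset\NE(X,J)$$
admits a decomposition~\eqref{mori_e} with countably many rays~$R_i$.
Uncountably many $K$-negative extremal rays of $N$ contain no nonzero integral class.
\end{crl}

Indeed, each ray of Theorem~\ref{main_thm} is an extremal ray of~$N$.
Since it is $K$-negative, it would have to be one of the rays~$R_i$ in~\eqref{mori_e}.
The last claim holds because $H_2(X;\Z)$ is countable.

\begin{crl}
\label{bb_crl}
Let $(X,\om)$ be as in Theorem~\ref{main_thm}\ref{asph_it}.
If $J'$ is any almost complex structure tamed by a symplectic form deformation equivalent
to~$\om$, then $X$ contains a $K$-negative $J'$-curve, but every $J'$-holomorphic map
$\bP^1\lra X$ is constant.
\end{crl}

Since $\GW_g^{\be}\neq0$, there is a stable $J'$-holomorphic map in the class~$\be$.
At least one of its components is $K$-negative.
The second claim follows from $\pi_2(X)=0$.
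Thus, the cone theorem fails on these manifolds for {\it every} tame almost complex
structure.
If $(n-3)(g-1)>n+1$, no curve of any genus satisfies~\eqref{length_e}.

\section{Proof of Theorem~\ref{main_thm}}
\label{pf_sec}

\subsection{Integral Monodromy}
\label{mon_subs}

In this subsection we construct integral representations of the group
$$\Ga=\big\langle\ga_1,\ga_2,\ga_3,\ga_4\,\big|\,
\ga_1^3=\ga_2^3=\ga_3^3=\ga_4^3=\ga_1\ga_2\ga_3\ga_4=1\big\rangle.$$
The first property below is the source of the positivity of~$c_1$.
The second is used in Subsection~\ref{count_subs} to rule out cancellations
in the GW-invariants.

\begin{prp}
\label{mon_prp}
For every $m\ge2$, there is an action $\rho$ of $\Ga$ on a lattice $\La\approx\Z^{2m}$
such that
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $V\equiv\La\otimes\R$ is a direct sum of invariant oriented planes
$V_1,\ldots,V_m$, and the restriction of each $\rho(\ga_j)$ to each $V_i$ is conjugate,
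by an orientation-preserving isomorphism, to the rotation of~$\R^2$ by~$2\pi/3$;
\item\label{M2} there is an invariant splitting $\La=\La'\oplus\La''$ with $\La'\neq0$
such that some power of $\ga_1\ga_2$ acts by $-1$ on $\La'/3\La'$.
\end{enumerate}
\end{prp}

Every $m\ge2$ is a sum of twos and threes.
By taking direct sums, it is thus enough to treat $m=2,3$ with $\La'=\La$.
For an element $a$ of a commutative ring, let
\begin{equation}\label{Adfn_e}
A(a)=\begin{pmatrix}a&-a^2-a-1\\ 1&-a-1\end{pmatrix}
=\begin{pmatrix}1&a\\ 0&1\end{pmatrix}
\begin{pmatrix}0&-1\\ 1&-1\end{pmatrix}
\begin{pmatrix}1&-a\\ 0&1\end{pmatrix},
\qquad
S=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}.
\end{equation}
The matrix $A(a)$ has determinant $1$ and trace $-1$, and so $A(a)^3=1$.
The product $W=A(a)A(b)$ satisfies
\begin{equation}\label{W_e}
\tr W=-1-(a-b)^2, \qquad W_{12}-W_{21}=2-a(b+1)(b-a-1).
\end{equation}
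We take $\cO_m=\Z[t]/(f_m)$ and $a,b\in\cO_m$ as follows:
\begin{alignat*}{2}
f_2&=t(t+3)-2, &\qquad (a,b)&=(t,t+2);\\
f_3&=t(t+2)(t+6)+1, &\qquad (a,b)&=(-t,t+5).
\end{alignat*}
In both cases, $W$ is symmetric by~\eqref{W_e}.
Since $\det W=1$, it follows that $SWS^{-1}=W^{-1}$.
Thus,
$$\rho(\ga_1)=A(a),\quad \rho(\ga_2)=A(b),\quad
\rho(\ga_3)=SA(a)S^{-1},\quad \rho(\ga_4)=SA(b)S^{-1}$$
defines an action of $\Ga$ on $\La=\cO_m^{\,2}\approx\Z^{2m}$.

The polynomial $f_m$ has $m$ distinct real roots: the discriminant of $f_2$ is $17$,
while the values of $f_3$ at $-7,-3,-1,0$ are $-34,10,-4,1$.
The evaluations at these roots split $V$ into $m$ invariant copies of~$\R^2$.
By~\eqref{Adfn_e}, the restriction of $\rho(\ga_j)$ to each of them is conjugate
in $\SL_2(\R)$ to~$A(0)$, and thus to the rotation by~$2\pi/3$.
This establishes~\ref{M1}.

If $m=2$, then $\tr W=-5$.
Therefore, $W^2-W+1=0$ and $W^3=-1$ modulo~$3$.
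If $m=3$, the reduction $t^2(t+2)+1$ of $f_3$ has no roots in~$\F_3$, and so
$\cO_3/3\cO_3=\F_{27}$.
In this field,
$$\tr W+2=1-(2t+5)^2=-t(t+2)=t^{-1}.$$
The norm of $t$ over $\F_3$ is $-f_3(0)=-1$, and so $\tr W+2$ is not a square.
Since $\tr(M^2)+2=(\tr M)^2$ for all $M\in\SL_2(\F_{27})$,
$W$ is not a square in this group and thus has even order.
Some power of $W$ is then the unique involution $-1$ of $\SL_2(\F_{27})$.
This establishes~\ref{M2}.

We note that \ref{M1} implies
\begin{equation}\label{order3_e}
1+\rho(\ga_j)+\rho(\ga_j)^2=0, \qquad \big(1-\rho(\ga_j)\big)\big(2+\rho(\ga_j)\big)=3.
\end{equation}

\subsection{Torus Bundles and Their Quotients}
\label{mfld_subs}

We now fix $n\ge4$, set $m=n-1$, and take $\rho$ as in Proposition~\ref{mon_prp}.
Let $T=V/\La$ and let $\om_V$ be the sum of positive constant area forms on
the planes~$V_i$.
This is a $\Ga$-invariant symplectic form on~$V$ and on~$T$.

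The group $\Ga$ is the orbifold fundamental group of the sphere with four cone points of
order~three.
It acts properly and cocompactly on the hyperbolic plane~$(\bH,\fj)$, with $\ga_j$
rotating by $2\pi/3$ about a point~$z_j$.
The nontrivial elements of finite order, or equivalently with a fixed point in~$\bH$,
are the conjugates of the elements~$\ga_j^{\pm1}$.
The kernel $\Ga_2$ of the homomorphism
$$\Ga\lra\Z_3, \qquad \ga_j\lra(-1)^j,$$
is thus torsion-free, and $\bH/\Ga_2$ is a surface of genus two.
This subgroup contains $\ga_1\ga_2$.
Choose a surjection $\Ga_2\lra\Z$ that vanishes on $\ga_1\ga_2$ and let $\Ga_g$ be
the preimage of $(g-1)\Z$.
The surface $\bH/\Ga_g$ has genus~$g$, and $\ga_1\ga_2\in\Ga_g$.

Let $\si$ be a $\Ga$-invariant area form on $\bH$, with total area~$1$ on $\bH/\Ga_2$,
which is Euclidean near each~$z_j$ in a holomorphic coordinate linearizing~$\ga_j$.
Using a partition of unity, choose a $\Ga$-invariant metric on each bundle
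$\bH\times V_i\lra\bH$ which is constant near each~$z_j$.
The rotations by $\pi/2$ in these metrics define a $\Ga$-equivariant family $I(z)$,
$z\in\bH$, of $\om_V$-compatible complex structures on~$V$.
By~\ref{M1}, $\rho(\ga_j)$ acts on $(V,I(z_j))$ as the scalar $e^{2\pi\fI/3}$.

For a torsion-free subgroup $\Pi\subset\Ga$ of finite index, let
$$\Si_{\Pi}=\bH/\Pi, \qquad
\V_{\Pi}=\bigoplus_{i=1}^m\V_{\Pi;i}, \qquad
\V_{\Pi;i}=(\bH\times V_i)/\Pi\lra\Si_{\Pi}.$$
Each $\V_{\Pi;i}$ is a flat real plane bundle and also, via~$I$, a complex line bundle.
The complex structure is not parallel.

\begin{lmm}
\label{deg_lmm}
If $\Si_{\Pi}$ has genus $h$, then its $\si$-area and the degree of each $\V_{\Pi;i}$
equal $h-1$.
\end{lmm}

All three numbers are multiplicative under finite unbranched covers.
By passing to $\Pi\cap\Ga_2$, it is thus sufficient to consider $\Pi=\Ga_2$.
The group $\Ga/\Ga_2=\Z_3$ acts on the complex line bundle
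$T^*\Si_{\Pi}\otimes\V_{\Pi;i}$, and it acts trivially on the fibers over the fixed points.
This bundle is therefore pulled back from $\Si_{\Pi}/\Z_3$, and so
$$\deg\V_{\Pi;i}\equiv\deg T\Si_{\Pi}=-2 \mod 3.$$
By~\cite{Mi}, the Euler number $e$ of a flat oriented plane bundle over a surface
of genus $h\ge1$ satisfies $|e|\le h-1$.
Since $h=2$, we conclude that $\deg\V_{\Pi;i}=1$.

For the rest of the paper, $\De$ denotes either $\Ga$ or $\Ga_g$.
Let
$$Y=(\bH\times T)/\De, \qquad \ga\cdot(z,x)=\big(\ga z,\rho(\ga)x\big).$$
The symplectic form $\si+\om_V$ and the compatible almost complex structure
$$J|_{(z,x)}=\fj\oplus I(z)$$
descend to this compact orbifold.
If $\De=\Ga_g$, then $Y$ is smooth; we set $X=Y$ and $\om=\si+\om_V$.
This manifold is covered by $\bH\times V$ and is thus aspherical.
Its tangent bundle is the pullback of $T\Si_{\De}\oplus\V_{\De}$, which has degree
\begin{equation}\label{c1_e}
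2-2g+m(g-1)=(n-3)(g-1)
\end{equation}
by Lemma~\ref{deg_lmm}.
In particular, $c_1(TX)$ is divisible by this number.

If $\De=\Ga$, then $Y$ has finitely many singular points.
By our choices of $\si$ and~$I$, a neighborhood of each of them is isomorphic to
a ball in the flat K\"ahler orbifold $\C^n/\Z_3$, with $\Z_3$ acting by scalars.
Let
$$q\!:X\lra Y$$
be obtained by replacing each such ball with its preimage in $\cO_{\bP^{n-1}}(-3)$.
The almost complex structure $J$ lifts to~$X$ and is integrable near
the exceptional divisors $E_p\approx\bP^{n-1}$.
With $s=\ln|w|^2$ for $w\in\C^n-0$, the flat form is
$\frac{\fI}{2}\partial\bar\partial e^s$.
We replace it by $\frac{\fI}{2}\partial\bar\partial\varphi(s)$, where
$\varphi',\varphi''>0$, $\varphi'=e^s$ near the boundary of the ball, and
$\varphi'=\ep+e^{3s}$ for $s\ll0$ and a small $\ep>0$.
The new form extends over $E_p$ as a K\"ahler form.
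We thus obtain a symplectic form $\om$ on $X$ compatible with~$J$.

\begin{lmm}
\label{pi1_lmm}
If $\De=\Ga$, then $X$ is simply connected.
\end{lmm}

The space $Y$ is the quotient of $\bH\times V$ by the properly discontinuous action of
$\La\rtimes\Ga$.
By~\cite{Ar}, $\pi_1(Y)$ is the quotient of this group by the subgroup generated by
the elements that have fixed points.
Since $1-\rho(\ga_j)$ is invertible on~$V$, every element $(\la,\ga_j)$ with $\la\in\La$
has a fixed point.
These elements generate $\La\rtimes\Ga$, and so $Y$ is simply connected.
The passage from $Y$ to $X$ replaces simply connected neighborhoods by simply connected
neighborhoods with the same boundary.
By van Kampen's theorem, it does not change the fundamental group.

We treat the two cases together, with $q$ being the identity and
$E\equiv\bigcup_pE_p$ being empty if $\De=\Ga_g$.
By a {\tt form on~$Y$} we mean a $\De$-invariant form on $\bH\times T$;
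such forms compute $H^*(Y;\R)$.
Since the links of the singular points are rational homology spheres,
\begin{equation}\label{H2_e}
H^2(X;\R)=q^*H^2(Y;\R)\oplus\bigoplus_p\R\,[E_p].
\end{equation}
For a closed two-form $\al$ on~$Y$ and $B\in H_2(X;\R)$, we abbreviate
$\lr{q^*[\al],B}$ as $\lr{\al,B}$.
If $C$ is a $J$-curve in~$X$, then $\lr{\al,[C]}$ is the integral of $\al$ over $C-E$.
This follows from Stokes' theorem, as $\al$ is exact near the singular points.

\subsection{Holomorphic Foliations}
\label{fol_subs}

In this subsection we associate a foliation and a homology class to every cocycle
of~$\rho$.
For $\Pi$ as in Lemma~\ref{deg_lmm}, the flat connection defines a real
Cauchy-Riemann operator
$$D_{\Pi}\!:\Omega^0(\Si_{\Pi};\V_{\Pi})\lra\Omega^{0,1}(\Si_{\Pi};\V_{\Pi}),
\qquad D_{\Pi}\xi=\frac12\big(d\xi+I\circ d\xi\circ\fj\big).$$
The next lemma is a counterpart of the invertibility of the real Cauchy-Riemann operators
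on theta characteristics that underlies~\cite{LP}.

\begin{lmm}
\label{iso_lmm}
The operator $D_{\Pi}$ is an isomorphism, and $\Pi$ fixes no nonzero vector in~$V$.
\end{lmm}

A nonzero $\Pi$-fixed vector in $V_i$ would be a nowhere-zero section of~$\V_{\Pi;i}$,
contrary to Lemma~\ref{deg_lmm}.
This gives the second claim.
If $D_{\Pi}\xi=0$, then
\begin{equation}\label{energy_e}
\{\xi^*\om_V\}(v,\fj v)=\om_V\big(d\xi(v),I\,d\xi(v)\big)\ge0
\qquad\forall\,v\in T\Si_{\Pi},
\end{equation}
with equality only if $d\xi(v)=0$.
On the other hand, $\xi^*\om_V$ is the differential of the one-form
$\frac12\om_V(\xi,d\xi)$ on~$\Si_{\Pi}$.
Thus, $d\xi=0$, and so $\xi=0$ by the second claim.
By the Riemann-Roch theorem \cite[Appendix~C]{MS} and Lemma~\ref{deg_lmm},
the real index of $D_{\Pi}$ is
$$2\deg\V_{\Pi}+2m(1-h)=0.$$
Therefore, $D_{\Pi}$ is also onto.

Let $Z^1(\Ga;V)$ be the space of maps $c\!:\Ga\lra V$ such that
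$c(\ga\ga')=c(\ga)+\rho(\ga)c(\ga')$.
Each such cocycle defines an affine action
$$\ga\cdot y=\rho(\ga)y+c(\ga)$$
of $\Ga$ on $V$ and on~$T$, which we call the {\tt $c$-action}.

\begin{lmm}
\label{xi_lmm}
For every $c\in Z^1(\Ga;V)$, there is a unique smooth map $\xi_c\!:\bH\lra V$ such that
\begin{equation}\label{xi_e}
d\xi_c\circ\fj=I\circ d\xi_c, \qquad
\xi_c(\ga z)=\rho(\ga)\xi_c(z)+c(\ga)\quad\forall\,\ga\in\Ga,\,z\in\bH.
\end{equation}
It depends linearly on~$c$.
\end{lmm}

The maps that satisfy the second condition for all $\ga\in\Ga_2$ are the sections of
an affine bundle over $\Si_{\Ga_2}$ modeled on~$\V_{\Ga_2}$.
By Lemma~\ref{iso_lmm}, exactly one of them, $\xi_c$, also satisfies the first condition.
Since $\Ga_2$ is normal in~$\Ga$, the map
$z\lra\rho(\ga)\xi_c(\ga^{-1}z)+c(\ga)$ has the same two properties for each $\ga\in\Ga$
and thus equals~$\xi_c$.
Linearity also follows from uniqueness.

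Define
$$y_c\!:\bH\times T\lra T, \quad y_c(z,x)=x+\xi_c(z), \qquad \om_c=y_c^*\om_V.$$
By~\eqref{xi_e}, $y_c$ is equivariant with respect to the $c$-action on the target, and
$dy_c\circ J=I\circ dy_c$.
In the coordinates $(z,y_c)$, the almost complex structure is thus again $\fj\oplus I(z)$.
The level sets of $y_c$ form a foliation $\cF_c$ by $J$-holomorphic copies of~$\bH$.
Its leaves in $Y$ correspond to the orbits of the $c$-action of $\De$ on~$T$.
Away from the cone points, the leaf corresponding to an orbit~$O$ is a connected
covering of $\bH/\De$ of degree~$|O|$.

The form $\om_c$ is a closed two-form on~$Y$.
It satisfies
\begin{equation}\label{semipos_e}
\om_c(v,Jv)=\om_V\big(dy_c(v),I\,dy_c(v)\big)\ge0,
\end{equation}
with equality if and only if $v$ is tangent to~$\cF_c$.
In particular, $\si+\om_c$ is compatible with~$J$ on~$Y$, and both $\si$ and $\om_c$
are nonnegative on $\NE(X,J)$.

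By~\eqref{H2_e}, there is a unique class $\be_c\in H_2(X;\R)$ such that
\begin{equation}\label{bedfn_e}
E_p\cdot\be_c=0 \qquad\hbox{and}\qquad
\lr{\al,\be_c}=\int_Y\al\wedge\om_c^m\bigg/\int_Y\si\wedge\om_V^m
\end{equation}
for all singular points~$p$ and all closed two-forms $\al$ on~$Y$.
It depends polynomially on~$c$.
Since $\si\wedge\om_c^m=\si\wedge\om_V^m$, we have $\lr{\si,\be_c}=1$.
If $\al$ restricts to zero on the leaves of~$\cF_c$, then $\al\wedge\om_c^m=0$ and so
$\lr{\al,\be_c}=0$.
In particular, $\lr{\om_c,\be_c}=0$.

\begin{lmm}
\label{distinct_lmm}
If $\be_c$ and $\be_{c'}$ span the same ray, then $[c]=[c']$ in $H^1(\Ga;V)$.
\end{lmm}

In this case, $\lr{\om_{c'},\be_c}=0$.
The restriction of $\om_{c'}$ to a leaf of $\cF_c$ is $\xi_{c'-c}^{\,*}\om_V$.
By~\eqref{bedfn_e} and the positivity in~\eqref{energy_e}, $\xi_{c'-c}$ is thus constant.
By~\eqref{xi_e}, $c'-c$ is then a coboundary.

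\subsection{Faces of the Cone of Curves}
\label{face_subs}

We next describe the face of $\NE(X,J)$ on which $\om_c$ vanishes.
The second statement below is needed only for $\De=\Ga$.
Its proof is a special case of the correspondence between foliation cycles and
transverse invariant measures in~\cite{Su}.

\begin{prp}
\label{face_prp}
Suppose $c\in Z^1(\Ga;V)$, $B\in\NE(X,J)$, and $\lr{\om_c,B}=0$.
\begin{enumerate}[label=(\arabic*)]
\item\label{face1} If $E_p\cdot B=0$ for all~$p$, then $B=\lr{\si,B}\be_c$.
\item\label{face2} If the $c$-action of $\De$ on $T$ has no finite orbit, then
$E_p\cdot B\le0$ for all~$p$.
\end{enumerate}
\end{prp}

Let $\al'$ be a two-form on $\bH\times T$ which restricts to zero on the leaves of~$\cF_c$
and is either $\De$-invariant or compactly supported.
Write a tangent vector $v$ as $v_1+v_2$, with $v_1$ tangent to $\cF_c$ and $v_2$ tangent
to~$T$.
Both distributions are $J$-invariant.
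In the metric determined by $\si+\om_c$,
$$|v_1|^2=\si(v,Jv), \qquad |v_2|^2=\om_c(v,Jv), \qquad
\big|\al'(v,Jv)\big|\le M\big(|v_1||v_2|+|v_2|^2\big)$$
for some constant~$M$.
Thus, for every $\ep>0$ there is a constant $M_{\ep}$ such that
\begin{equation}\label{est_e}
\big|\al'(v,Jv)\big|\le\ep\,\si(v,Jv)+M_{\ep}\,\om_c(v,Jv) \qquad\forall\,v.
\end{equation}

Every class in $H^2(Y;\R)$ is represented by a form $\al$ invariant under
the translations of~$T$.
Indeed, the inclusion of such forms into all forms is a quasi-isomorphism over
every disk in the base of the torus bundle $(\bH\times T)/(\De\cap\Ga_2)$.
By the Mayer-Vietoris argument, it is a quasi-isomorphism on the entire bundle,
and one can then average over the finite group $\De/(\De\cap\Ga_2)$.
The translations permute the leaves of $\cF_c$ in $\bH\times T$ transitively.
The restrictions of $\al$ to all of them are thus given by a single $\De$-invariant
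two-form $\tau$ on~$\bH$, which is cohomologous to a multiple of~$\si$.
The form $\al'=\al-\tau$ is closed and restricts to zero on the leaves.

Integrating~\eqref{est_e} over $J$-curves and passing to limits of positive linear
combinations, we find that
$$\big|\lr{\al',B}\big|\le\ep\lr{\si,B}+M_{\ep}\lr{\om_c,B}=\ep\lr{\si,B}
\qquad\forall\,\ep>0.$$
Thus, $\al'$ vanishes on $B$, as it does on~$\be_c$.
It follows that $B$ and $\lr{\si,B}\be_c$ have the same pairings with $q^*H^2(Y;\R)$.
Along with~\eqref{H2_e}, this proves~\ref{face1}.

For~\ref{face2}, write $B$ as the limit of classes $B_k$, each a positive linear
combination of classes of $J$-curves.
Drop the curves contained in~$E$, and let $S_k$ be the corresponding combination of
the currents of integration over the preimages in $\bH\times T$ of the images in~$Y$ of
the remaining curves.
The currents $S_k$ are closed and $\De$-invariant.
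Their masses over a fundamental domain are the numbers $\lr{\si+\om_c,B_k}$, which
are bounded.
A subsequence thus converges weakly to a closed $\De$-invariant current~$S_{\infty}$ of
locally finite mass.
Since $\lr{\om_c,B_k}$ tends to zero, \eqref{est_e} implies that $S_{\infty}$ vanishes on
all compactly supported forms that restrict to zero on the leaves.

If $f$ is a smooth function on $T$ and $\theta$ is a compactly supported one-form
on~$\bH$, then $d(f\circ y_c)\wedge\theta$ is such a form.
Since $S_{\infty}$ is closed, it follows that $S_{\infty}((f\circ y_c)\,d\theta)=0$.
Thus, there is a linear functional $\mu$ such that
\begin{equation}\label{mu_e}
S_{\infty}\big((f\circ y_c)\,\tau\big)=\mu(f)\int_{\bH}\tau
\end{equation}
for all compactly supported two-forms $\tau$ on~$\bH$.
It is nonnegative on nonnegative functions and so is a finite measure on~$T$.
This measure is invariant under the $c$-action of~$\De$.
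As all orbits are infinite, it has no atoms.

Let $\tilde{p}\in\bH\times T$ be a point over a singular point~$p$, and let $U_r$ be
the closed ball of small radius $r$ around $\tilde{p}$ in the flat K\"ahler metric.
If $C\subset E$ is a $J$-curve, then $E_p\cdot C\le0$.
If $C\not\subset E$, then $E_p\cdot C$ is the multiplicity at $\tilde{p}$ of
the preimage of~$q(C)$.
This follows from the projection formula for the triple cover
$\cO_{\bP^{n-1}}(-1)\lra\cO_{\bP^{n-1}}(-3)$, which is branched along the zero section.
By Lelong's inequality \cite[Section~3.2]{GH}, the area of an analytic curve in $U_r$
is at least $\pi r^2$ times its multiplicity at the center.
The flat metric is comparable near $\tilde{p}$ with the metric determined by $\si+\om_c$.
Passing to the limit and using~\eqref{mu_e}, we obtain
$$\pi r^2\,(E_p\cdot B)\le M\pi r^2\,\mu\big(y_c(U_r)\big),$$
with $M$ independent of~$r$.
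Since $\mu$ has no atoms, \ref{face2} follows by letting $r$ tend to zero.

\begin{crl}
\label{extr_crl}
Suppose $\be_c\in\NE(X,J)$.
If either $\De=\Ga_g$ or the $c$-action of $\De$ on $T$ has no finite orbit,
then $\be_c$ spans an extremal ray of $\NE(X,J)$.
\end{crl}

Let $\be_c=B+B'$ with $B,B'\in\NE(X,J)$.
Since $\om_c$ is nonnegative on this cone and vanishes on~$\be_c$, it vanishes on $B$
and~$B'$.
If $E$ is not empty, the numbers $E_p\cdot B$ and $E_p\cdot B'$ are nonpositive by
Proposition~\ref{face_prp}\ref{face2} and add up to zero.
They thus vanish, and the claim follows from Proposition~\ref{face_prp}\ref{face1}.

\subsection{Counts of Compact Leaves}
\label{count_subs}

It remains to show that sufficiently many of the classes $\be_c$ lie in
$\NE_{\GW}(X,\om)$.
We first reduce this to a statement about finite orbits.

\begin{prp}
\label{gw_prp}
Suppose that the orbits of least cardinality for the $c$-action of $\De$ on~$T$
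are all isomorphic to $\De/\Pi$, where $\Pi\subset\De$ is a torsion-free subgroup of finite
index.
If $h$ is the genus of~$\Si_{\Pi}$, there is a class $\be\in H_2(X;\Z)$ with image
$(h-1)\be_c$ in $H_2(X;\R)$ such that
$$\lr{c_1(TX),\be}=(n-3)(h-1) \qquad\hbox{and}\qquad \GW_h^{\be}\neq0.$$
\end{prp}

Let $d=[\De\!:\!\Pi]$.
Each orbit of cardinality~$d$ contains a point $y$ with stabilizer~$\Pi$.
The corresponding leaf of $\cF_c$ is the image of the $J$-holomorphic embedding
$$u_y\!:\Si_{\Pi}\lra Y, \qquad u_y\big([z]\big)=\big[z,y-\xi_c(z)\big].$$
Since $\Pi$ is torsion-free, this leaf avoids the singular points, and so we view it as
a curve in $X-E$.
Let $\be$ be the class of one of these curves.
As $u_y^*TX=T\Si_{\Pi}\oplus\V_{\Pi}$, Lemma~\ref{deg_lmm} gives
$$\lr{c_1(TX),\be}=(n-3)(h-1), \qquad \lr{\si,\be}=h-1.$$
In particular, the dimension~\eqref{dim_e} for genus $h$ is zero.
Furthermore, $\lr{\om_c,\be}=0$ and $E_p\cdot\be=0$.
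By Proposition~\ref{face_prp}\ref{face1}, the image of $\be$ in $H_2(X;\R)$ is
$(h-1)\be_c$.

Let $u\!:C\lra X$ be an element of $\ov\M_h(X,\be;J)$.
Denote by $C_1,\ldots,C_l$ the normalizations of the components of $C$ on which
$q\circ u$ is not constant.
By~\eqref{semipos_e} and $\lr{\om_c,\be}=0$, the map $u$ is tangent to $\cF_c$ on
each~$C_i$, away from~$E$.
The induced holomorphic map $C_i\lra\bH/\De$ is thus of some degree $d_i\ge1$.
Comparing the $\si$-areas, we find that
$$d_1+\ldots+d_l=d.$$
Away from the cone points, this map factors through a single leaf of~$\cF_c$.
The map to the leaf is open and proper, and so it is onto.
The cardinality of the corresponding orbit therefore divides~$d_i$.
By the minimality of~$d$, we conclude that $l=1$ and that $u|_{C_1}$ is one of
the embeddings~$u_y$, up to an isomorphism of the domain.

Since the image of $u$ is connected and $u_y$ avoids~$E$, all other components of $C$
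are contracted by~$u$.
As $C_1$ already has genus~$h$, they would form trees of spheres without marked points,
which is excluded by stability.
Thus, $\ov\M_h(X,\be;J)$ is a nonempty set of the embeddings~$u_y$.

In the coordinates $(z,y_c)$, a map $(\phi,\eta)$ close to $u_y$ is $J$-holomorphic with
respect to a complex structure $\fj'$ on $\Si_{\Pi}$ if and only if
$$d\phi+\fj\circ d\phi\circ\fj'=0, \qquad d\eta+I(\phi)\circ d\eta\circ\fj'=0.$$
At $u_y$, the map $\phi$ is the identity and $d\eta=0$.
The linearization of this system is therefore the direct sum of two operators.
The first is the $\bar\partial$-operator of $T\Si_{\Pi}$, extended by the variations of
$\fj'$ in a Teichm\"uller slice; it is a complex-linear isomorphism.
The second is $D_{\Pi}$, which is an isomorphism by Lemma~\ref{iso_lmm}.
Thus, each $u_y$ is regular and isolated, and the compact space $\ov\M_h(X,\be;J)$ is
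finite.
Neither operator depends on~$y$, and so all elements of this space have the same sign.
It follows that
$$\GW_h^{\be}=\pm\big|\ov\M_h(X,\be;J)\big|\neq0,$$
as claimed.

The sign of $D_{\Pi}$ may depend on~$\Pi$, which is the reason for requiring
the smallest orbits to be isomorphic.
We verify this condition using~\ref{M2}.
The argument is a version of the familiar fact that a central element acting by~$-1$
kills the odd torsion in group cohomology.
For $k\ge1$, let
$$T_k=3^{-k}\La'/\La'\subset T.$$

\begin{lmm}
\label{orbit_lmm}
If $c$ takes values in $3^{-k}\La'$, then the orbits of least cardinality for
the $c$-action of $\De$ on~$T$ are all isomorphic to a single orbit contained in~$T_k$.
\end{lmm}

For each $N\ge k$, the finite group $T_N$ is preserved by the $c$-action.
By~\ref{M2}, some $\ga\in\De$ acts by $-1$ on $\La'/3\La'$.
Its $3^{N-1}$-th power then acts by $-1$ on $\La'/3^N\La'$.
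The $c$-action of this power on $T_N$ is thus of the form $\iota(y)=b-y$ with $b\in T_k$.
Since $T_N$ has odd order, $\iota$ is the reflection about a point $y_N\in T_k$.

Let $P\subset T_N$ be the group of translations of $T_N$ induced by elements of~$\De$.
If $\delta\in\De$, then $\delta\iota\delta^{-1}$ is the reflection about $\delta\cdot y_N$,
and so $\delta\iota\delta^{-1}\iota$ is the translation by $2(\delta\cdot y_N-y_N)$.
Therefore, the orbit of $y_N$ is $y_N+P$.
Any other orbit in $T_N$ contains two distinct cosets, $y+P$ and $\iota(y)+P$.
Thus, $T_N$ contains a unique smallest orbit.
This orbit lies in $T_k$ and so does not depend on~$N$; we denote it by~$O$.

Suppose $y\in T$ has a finite orbit.
The point $3^ky$ is then fixed by the linear action of a torsion-free subgroup
$\Pi$ of finite index.
By Lemma~\ref{iso_lmm}, the closed subgroup of $T$ fixed by $\Pi$ is finite.
Thus, $y$ lies in the torsion subgroup $\La\otimes(\Q/\Z)$ of~$T$.
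The projection of this subgroup onto the $3$-primary part $\bigcup_NT_N$ of
$\La'\otimes(\Q/\Z)$ commutes with the $c$-action.
The orbit of $y$ therefore surjects onto an orbit in some~$T_N$.
It thus has at least $|O|$ elements and is isomorphic to $O$ in the case of equality.
This proves the lemma.

Let $V'=\La'\otimes\R$.
We call a cocycle {\tt admissible} if it equals $3^{-k}c'$ for some $k\ge1$ and
$c'\in Z^1(\Ga;\La')$ such that
\begin{equation}\label{adm_e}
c'(\ga_j)\not\in\La_j'\equiv\big(1-\rho(\ga_j)\big)\La' \qquad\forall\,j=1,2,3,4.
\end{equation}
By~\ref{M1} and~\eqref{order3_e}, $\La_j'$ is a proper subgroup of $\La'$ that
contains~$3\La'$.

\begin{lmm}
\label{adm_lmm}
The admissible cocycles are dense in $Z^1(\Ga;V')$ and satisfy the assumption of
Proposition~\ref{gw_prp}.
\end{lmm}

If $\ga_j$ fixes a point $3^{-k}\la$ of $T_k$ under the $3^{-k}c'$-action, then
$$c'(\ga_j)-\big(1-\rho(\ga_j)\big)\la\in3^k\La'\subset\La_j',$$
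contrary to~\eqref{adm_e}.
Since $T_k$ is $\Ga$-invariant, the stabilizers of its points are thus torsion-free.
The second claim now follows from Lemma~\ref{orbit_lmm}.

By~\eqref{order3_e}, the relations $\ga_j^3=1$ impose no conditions on a cocycle.
Its values on $\ga_1,\ga_2,\ga_3$ can thus be chosen freely and determine
the value on~$\ga_4$.
In particular,
\begin{equation}\label{Z1_e}
Z^1(\Ga;\La')\approx(\La')^3 \quad\hbox{is a lattice in}\quad Z^1(\Ga;V')\approx(V')^3.
\end{equation}
As a group is never the union of two proper subgroups, there exist
$v\in\La'-(\La_1'\cup\La_2')$ and $w\in\La'-(\La_3'\cup\La_4')$.
The values
$$c_0(\ga_1)=-\rho(\ga_1)v, \quad c_0(\ga_2)=v, \quad
c_0(\ga_3)=-\rho(\ga_3)w, \quad c_0(\ga_4)=w$$
give $c_0(\ga_1\ga_2)=c_0(\ga_3\ga_4)=0$.
They therefore define a cocycle, and it satisfies~\eqref{adm_e}.
All elements of the sets
$$3^{-k}\big(c_0+3Z^1(\Ga;\La')\big), \qquad k\ge1,$$
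are then admissible.
By~\eqref{Z1_e}, the union of these sets is dense.

We now conclude the proof of Theorem~\ref{main_thm}.
By Proposition~\ref{gw_prp} and Lemma~\ref{adm_lmm},
\begin{equation}\label{final_e}
\be_c\in\NE_{\GW}(X,\om) \qquad\hbox{and}\qquad \lr{K,\be_c}=-(n-3)<0
\end{equation}
for all $c$ in a dense subset of $Z^1(\Ga;V')$.
Since $\be_c$ is continuous in~$c$ and the cone is closed,
\eqref{final_e} holds for all $c\in Z^1(\Ga;V')$.
By~\eqref{Z1_e}, the summand $H^1(\Ga;V')$ of $H^1(\Ga;V)$ has dimension at least
$2\dim V'>0$.

Only countably many classes $[c]\in H^1(\Ga;V)$ give rise to a finite orbit in~$T$.
Indeed, if a subgroup $\Pi$ of finite index fixes the image of $y\in V$, then
$$c(\ga)+\rho(\ga)y-y\in\La \qquad\forall\,\ga\in\Pi.$$
The restriction of $[c]$ to $\Pi$ thus comes from the countable group $H^1(\Pi;\La)$.
The restriction map $H^1(\Ga;V)\lra H^1(\Pi;V)$ is injective, by the transfer,
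and $\Ga$ has only countably many subgroups of finite index.

For each of the uncountably many remaining classes $[c]\in H^1(\Ga;V')$,
the ray spanned by $\be_c$ is $K$-negative and lies in $\NE_{\GW}(X,\om)$
by~\eqref{final_e}.
It is extremal in $\NE(X,J)$ by Corollary~\ref{extr_crl}.
These rays are distinct by Lemma~\ref{distinct_lmm}.
If $\De=\Ga$, Lemma~\ref{pi1_lmm} gives~\ref{sc_it}.
If $\De=\Ga_g$, then $X$ is aspherical and $c_1(TX)$ is divisible by $(n-3)(g-1)$;
see~\eqref{c1_e}.
In this case, the smallest orbits for $c=0$ are the fixed points, and so
Proposition~\ref{gw_prp} applies with $\Pi=\Ga_g$ and $h=g$.
The resulting class $\be$ spans an extremal ray by Corollary~\ref{extr_crl}.
This gives~\ref{asph_it}.

{\it Remark:} The assumption $n\ge4$, as opposed to $n\ge3$, is used only for
the inequality in~\eqref{final_e}.
All curves counted above are isolated.
By~\eqref{dim_e}, a $K$-negative GW-class in real dimension six must instead have
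moduli spaces of positive virtual dimension, and our method does not produce such classes
in positive genus.
For the same reason, it does not decide whether a nonzero positive-genus invariant with
a point insertion and $\be\neq0$ forces the existence of rational curves when $n\ge3$.

\end{document}
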